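\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{One rule for hypercube orientations with two in-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhler, Butler, Graham and Tressler proved that the $n$-cube can be oriented
with every in-degree equal to $a$ or $b$ exactly when counting vertices and
edges permits it. We give a short, self-contained proof. A single explicit rule
orients every edge, for all admissible $a$, $b$ and $n$, and a single count
verifies it. No induction, reduction to special parameters, or Euler tour is
needed.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The $n$-cube has vertex set $\{0,1\}^n$. Each vertex $v$ is joined, by an edge
\emph{in direction $i$}, to the vertex $v\langle i\rangle$ obtained by changing
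its $i$-th bit. Call $v$ \emph{even} or \emph{odd} according to its number of
ones, so that every edge has an even end and an odd end. Suppose that in some
orientation $s$ vertices have in-degree $a$ and the other $t$ have in-degree
$b$. Counting vertices and edges gives
\begin{equation}\label{eq:count}
s+t=2^n\qquad\text{and}\qquad as+bt=n2^{n-1}.
\end{equation}
Buhler, Butler, Graham and Tressler \cite{BBGT} showed that there is no other
obstruction, and our purpose is to prove this more simply.

As explained in \cite{BBGT}, the problem comes from a puzzle of H.~Iwasawa.
Each of $n$ players wears a hat colored $0$ or $1$ and sees only the other hats.
All of them guess their own colors at once, and the team wins if the number of
correct guesses is $a$ or $b$. What player $i$ sees determines an edge in
direction $i$, and her guess selects one of its ends. So strategies are
orientations, and in-degrees count correct guesses.

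For example, let the first $a$ players bet that the placement is even and let
the others bet that it is odd. Then even vertices have in-degree $a$ and odd
vertices have in-degree $n-a$; this is \cite[Theorem~2(b)]{BBGT}. We will see
that the general case needs only one change to this strategy: the next $b-a$
players switch their bets on a suitable set of placements.

\begin{theorem}[\cite{BBGT}]\label{thm:main}
Let $n\ge1$ and $0\le a\le b\le n$ be integers. The $n$-cube has an orientation
in which every in-degree is $a$ or $b$ if and only if \eqref{eq:count} has a
solution in non-negative integers $s$ and $t$.
\end{theorem}

The proof in \cite{BBGT} uses four operations on orientations to reduce to a
family of primitive cases. It handles these with thickened Hamming balls, a
permutation lemma for perfect codes, six classes of vertices, and Euler tours.
The closest later work is that of Ma, Sun and Yu \cite{MSY}, whose theorem for
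any prime number of hat colors contains Theorem~\ref{thm:main}. They shift the
parameters to boundary cases and treat those by combining parity with a linear
``characteristic function.''\footnote{This summary of the method of \cite{MSY}
is from memory. In the boundary cases $a=0$ and $b=n$ the construction below may
be close to theirs, and no priority is claimed for it there.}

We use parity and a linear function too, and Lemma~\ref{lem:labels} is a
standard device: it takes a union of cosets of a Hamming-type code \cite{Ham},
as in the construction of perfect colorings (see \cite{FDF}). The simplification
lies in the rule of Section~\ref{sec:reduce}. It makes the even vertices correct
automatically, gives all odd vertices the same in-degree, and applies directly
to the given $a$, $b$ and $n$. No result from these papers is assumed.

We have already seen that \eqref{eq:count} is necessary. If it holds with $a=b$,
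then $n=2a$ and the example above is the required orientation. So assume from
here on that \eqref{eq:count} holds and that $a<b$.

\section{Reduction to counting neighbors}\label{sec:reduce}
Write $d=b-a=2^rq$ with $q$ odd. From \eqref{eq:count},
\[
dt=2^{n-1}(n-2a)\qquad\text{and}\qquad ds=2^{n-1}\bigl(2d-(n-2a)\bigr).
\]
Hence $q$ divides $n-2a$, and $0\le n-2a\le 2d$. Let $m=n-2a$ if this is at most
$d$, and let $m=n-2a-d$ otherwise. Then
\begin{equation}\label{eq:m}
0\le m\le d,\qquad q\mid m,\qquad n-a-m\in\{a,b\}.
\end{equation}

Given a set $S$ of vertices, orient the cube as follows.

\begin{quote}
\textbf{Rule.} An even vertex $v$ receives its edges in directions $1,\dots,b$
if $v\in S$, and in directions $1,\dots,a$ if $v\notin S$. All its other edges
point away from it.
\end{quote}

Every edge has exactly one even end, so this defines an orientation, and every
even vertex has in-degree $a$ or $b$. Call the $d$ directions $a+1,\dots,b$ the
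\emph{middle} directions. The edges leaving an odd vertex $w$ are those in
directions $1,\dots,a$ and those in the middle directions $i$ with
$w\langle i\rangle\in S$. If there are exactly $m$ such $i$, then $w$ has
in-degree $n-a-m$, which is $a$ or $b$ by \eqref{eq:m}. It remains to choose $S$
so that this always happens.

\section{Using labeled directions}\label{sec:labels}

\begin{lemma}\label{lem:labels}
There is a set $S$ of vertices such that every vertex $w$ has
$w\langle i\rangle\in S$ for exactly $m$ middle directions $i$.
\end{lemma}

\begin{proof}
Give the $2^rq$ middle directions labels $c_i\in\F_2^r$, using each vector
exactly $q$ times. By \eqref{eq:m} we can choose a set $R\subseteq\F_2^r$ of
size $m/q$. Put
\[
\sigma(v)=\sum_{a<i\le b}v_ic_i\qquad\text{and}\qquad S=\{v:\sigma(v)\in R\}.
\]
As $i$ runs over the middle directions,
$\sigma(w\langle i\rangle)=\sigma(w)+c_i$ takes each value in $\F_2^r$ exactly
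$q$ times. So it lies in $R$ exactly $q|R|=m$ times.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip

As an illustration take $n=5$, $a=1$ and $b=5$, the example drawn in
\cite{BBGT}. Here $d=4$, $q=1$ and $m=3$. Label directions $2,3,4,5$ by
$00,01,10,11$, and let $R$ consist of the three nonzero vectors. Then $S$ is the
set of vertices whose last three bits are not all equal. The $12$ even vertices
in $S$ receive all five of their edges, and the other $4$ even vertices receive
only the edge in direction $1$. Each of the $16$ odd vertices receives one edge,
in the unique middle direction that leads to a vertex ending in $000$ or $111$.

\section{Concluding remarks}\label{sec:conclusion}
The rule is easy to play. Player $i$ considers the even placement $v$ that
agrees with what she sees. She guesses $v_i$ if $i\le a$, or if $a<i\le b$ and
$\sigma(v)\in R$. Otherwise she guesses the opposite color.

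With $k$ hat colors, the placements are the points of $\{0,\dots,k-1\}^n$. A
\emph{line} in direction $i$ consists of $k$ points that agree outside
coordinate $i$, and a strategy marks one point on each line. It was asked in
\cite{BBGT} whether the counting conditions still suffice. Butler and Graham
\cite{BG} proved this for $n\le5$, and Ma, Sun and Yu \cite{MSY} proved it when
$k$ is prime and when $a=0$. Although it is not needed for
Theorem~\ref{thm:main}, we note that the argument above also gives the prime
case in one construction.

\begin{theorem}[\cite{MSY}]\label{thm:prime}
Let $p$ be prime and let $0\le a<b\le n$ be integers. If $s+t=p^n$ and
$as+bt=np^{n-1}$ for some non-negative integers $s$ and $t$, then one point can
be marked on each line of $\F_p^n$ so that every point is marked $a$ or $b$
times.
\end{theorem}

\begin{proof}
Write $d=b-a=p^rq$ with $p\nmid q$. From $dt=p^{n-1}(n-pa)$ and $0\le t\le p^n$
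we get $q\mid n-pa$ and $0\le n-pa\le pd$. So $n-pa=jd+m$ for some integers
$0\le j\le p-1$ and $0\le m\le d$, with $q\mid m$. Identify the middle
directions with $\F_p^r\times\{1,\dots,q\}$, writing $i=(c_i,z_i)$. Define
$\sigma$ as before, and choose $R\subseteq\F_p^r$ of size $m/q$.

The \emph{level} of a point is the sum of its coordinates in $\F_p$; each line
has one point at each level. Give each line a \emph{name} in $\{1,\dots,n\}$ as
follows. If it has direction $i$ and its point at level $0$ is $v$, then its
name is $(\sigma(v),z_i)$ when $i$ is a middle direction, and $i$ otherwise. For
the line in a middle direction $i$ through a point $w$ at level $\ell\ne0$, we
have $\sigma(v)=\sigma(w)-\ell c_i$. Since $\ell$ is invertible, the $n$ lines
through $w$ carry each name exactly once.

Assign to level $0$ the names $1,\dots,a$ and the $m$ names in
$R\times\{1,\dots,q\}$. There remain $n-a-m=jb+(p-1-j)a$ names, so we can share
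them among the nonzero levels with each level getting $a$ or $b$ of them. On
each line, mark the point at the level to which the line's name is assigned. A
point at a nonzero level is marked once for each name assigned to that level. A
point $v$ at level $0$ is marked $b$ times if $\sigma(v)\in R$, and $a$ times
otherwise.
\end{proof}

Modulo a composite number a nonzero level need not be invertible, and this
argument does not settle the question for general $k$.

\end{document}
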